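# The supertask degrees are rigid, both for reals and for sets of reals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The infinite time Turing degrees have no nontrivial automorphism, whether the oracles are reals or arbitrary sets of reals. The degrees of reals are biinterpretable without parameters with second-order arithmetic, and the degrees of sets of reals with third-order arithmetic. In the latter structure, both supertask jumps, the real degrees and the semi-decidable degrees are therefore definable from the order alone, and a single sentence about the order is equivalent to the continuum hypothesis.

---

An infinite time Turing machine can consult either a real or a set of reals as an oracle [HamLew00]. There are accordingly two supertask degree structures: the order $\mathcal D_{\mathbb R}$ of degrees of reals, and the larger order $\mathcal D$ of degrees of sets of reals. Hamkins and Lewis [HamLew02] found that Post's problem has opposite answers in the two. They closed by asking what kind of structure the supertask degrees form and how closely it resembles the Turing degrees, a question raised again in [Ham02]. Later work has produced minimal degrees of reals [Wel99], an analysis of the eventually writable degrees [Wel00b] and of the semi-decidable singletons [FriWel], and a splitting theorem for certain semi-decidable sets [Heg]. Here we answer the question at the global level, by determining the automorphisms and the definable relations of both structures.

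**Main Theorem.** *Neither $\mathcal D_{\mathbb R}$ nor $\mathcal D$ has a nontrivial automorphism, and each is biinterpretable with arithmetic without parameters. In particular:*

1. *A relation on $\mathcal D_{\mathbb R}$ is first-order definable from the order if and only if the induced relation on reals is definable in second-order arithmetic.*
2. *A relation on $\mathcal D$ is first-order definable from the order if and only if the induced relation on sets of reals is definable in third-order arithmetic.*

Biinterpretability means that the order interprets the standard model of the relevant arithmetic and defines the map taking each coded real, or coded set of reals, to its degree. The notion is due to Slaman and Woodin [SlaWoo05], who proved the analogue of statement 1 for the hyperdegrees. Our proof of statement 1 adapts Shore's proof of their theorem [Sho08]. Rigidity of the Turing degrees has recently been announced in [Ope], but we make no use of that work.

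Statement 2 is the main result, and the classical method does not reach it. That method recovers a real from the order below it by a semi-decidable search. In $\mathcal D$, however, a reduction must be correct on continuum many inputs, an oracle need not have the Baire property, and the real degrees do not form an initial segment.

We get a foothold from the *lost melodies*, the reals which a machine can recognize but cannot write. Their degrees belong to a definable well-ordered subset of $\mathcal D$, and so every automorphism fixes them (§3). An automorphism which fixes the real degrees in a cone fixes the whole cone (§4). We then descend from one cone to the entire structure (§5), and deduce biinterpretability (§6). The proofs are in ZFC.

## §1 The supertask machines and Cohen forcing

We use the machines of [HamLew00], in which a cell takes the $\limsup$ of its earlier values at a limit stage and an oracle $A\subseteq\mathbb R=2^\omega$ answers membership queries. We write $\le$ and $\equiv$ for infinite time reducibility and equivalence, and $\varphi_p^A(x)$ for the output of program $p$. Sets are identified with their characteristic functions and often stand for their degrees.

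As an oracle, a real $x$ is identified with the countable set $\{0^n10^\omega : x(n)=1\}$. Thus $x\le A$ means that $x$ is $A$-writable. Finite and countable sequences of reals are coded as reals, and $x+y$ is the bitwise sum modulo 2. The join $\oplus$ gives least upper bounds, and $A\wedge B=C$ means that $C$ is the greatest lower bound of $A$ and $B$.

Let $\operatorname{Acc}(A)$ be the set of accidentally $A$-writable reals, those which appear in some computation with oracle $A$ on input $0$. Let $\lambda^A$, $\zeta^A$ and $\Sigma^A$ be the suprema of the writable, eventually writable and accidentally writable ordinals relative to $A$. We use the following facts, which hold for every oracle [HamLew00, HamLew02, Wel00a].

- **(F1)** Every computation halts or enters an endless loop at a countable stage. The set $\operatorname{Acc}(A)$ is countable, is closed under Turing reducibility, and increases with the degree of $A$.
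- **(F2)** The lengths of the halting $A$-computations on input $0$ have strict supremum $\lambda^A$. A real appearing before stage $\lambda^A$ in an $A$-computation on input $0$ is $A$-writable.
- **(F3)** The halting problem $0^\triangledown$ is computable from $A$ if and only if $\lambda<\lambda^A$.
- **(F4)** We have $\lambda^A<\zeta^A<\Sigma^A$. A real computable from $A$ and an eventually $A$-writable real is eventually $A$-writable.
- **(F5)** Every $\Pi^1_1$ set is decidable. Hence, by Kleene's basis theorem, every nonempty $\Sigma^1_1(x)$ set has an $x$-writable member.

By a *model* we mean a countable transitive model of a fixed, sufficiently large finite fragment of ZFC. If the input and an enumeration of the oracle belong to a model, then so does every snapshot of the computation.

*Generic* means Cohen generic unless we say otherwise. We use the product lemma freely, including the fact that $M[g]\cap M[h]=M$ for mutually generic $g$ and $h$. A string $t$ *forces* a property if the property holds for comeager many reals in $[t]$. For statements about computations with parameters in a model $M$, this agrees with forcing over $M$. In particular such statements have the Baire property.

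For real oracles, the next lemma is essentially in [Wel99] and [CarSch]. We need it uniformly for a countable set oracle of which the machine has no enumeration.

**Forcing Lemma 1.1.** *Let $B$ be a countable set of reals.*

1. *If $g$ is generic over a model containing $x$ and an enumeration of $B$, then $\varphi_p^B(x,g)$ halts before stage $\lambda^{B\oplus x}$ or not at all. In particular, $\lambda^{x\oplus g}=\lambda^x$.*
2. *There is a program which, with oracle $B$ and input $(p,x,s)$, halts whenever $s$ forces $\varphi_p^B(x,g)$ to halt. It then outputs the set of triples $(t,n,i)$ such that $t\supseteq s$ and $t$ forces the $n$th bit of the output to be $i$.*

**Proof:** Let $\Phi_\alpha$ record which strings force which cell values, head position and state at stage $\alpha$. A halted computation keeps its last snapshot. Outside a meager set, each of these facts about stage $\alpha$ holds exactly when an initial segment of $g$ forces it.

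The set $\Phi_{\alpha+1}$ is arithmetical in $\Phi_\alpha$, except for oracle answers. Since $B$ is countable, a query is generically answered positively exactly when some $t\subset g$ decides every bit of the query, and the real so determined belongs to $B$. Countably many queries to $B$ therefore suffice to compute $\Phi_{\alpha+1}$. At a limit $\alpha$, a cell is generically $0$ exactly when some $t\subset g$ forces it to be $0$ on a final segment of $\alpha$. So from $B$, $x$ and any code for $\alpha$ we can uniformly compute $\langle\Phi_\beta:\beta\le\alpha\rangle$.

Now we repeat Welch's stabilization argument, with $\lambda,\zeta,\Sigma$ taken relative to $B\oplus x$. Fix a cell and a string $t$, and let $Z$ be the set of stages below $\Sigma$ at which $t$ does not force the cell to be $0$.

Suppose $Z$ is bounded in $\Sigma$. Run through the accidentally writable codes for ordinals $\alpha$, and display a code for $\sup(Z\cap\alpha)$ whenever the output does not already code an ordinal that large. This eventually writes a bound for $Z$, so $Z$ is bounded in $\zeta$.

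Suppose instead that $Z\cap\zeta\subseteq\beta<\zeta$. If $Z\not\subseteq\beta$, we could search for the least element of $Z\setminus\beta$ using a code for $\beta$. By (F4) that element would be below $\zeta$, a contradiction. So again $Z$ is bounded in $\zeta$.

Consequently a generic computation which does not halt before $\Sigma$ has the same snapshot at $\zeta$ and at $\Sigma$, and its zero cells stay zero in between. It therefore loops forever. If $t$ forces halting at a stage below $\Sigma$, a search through the accidentally writable codes finds and writes a bound for that stage, which is thus below $\lambda$. This proves (1).

For (2), search for a code for an ordinal $\alpha$ such that $s$ forces halting by stage $\alpha$, and read the answer from $\Phi_\alpha$. The search succeeds because $\lambda<\Sigma$. ∎

**Avoidance Lemma 1.2.** *Let $B$ be countable. If $U\le B\oplus g$ for nonmeager many $g$, then $U\le B$. Hence for any $C$, and for comeager many $g$, every common lower bound of $C$ and $B\oplus g$ is below $B$. Also, if $b,y\in M$ are reals, $g$ is generic over $M$ and $y\le b\oplus g$, then $y\le b$.*

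**Proof:** A single program $p$ computes $U$ from $B\oplus g$ for a set of $g$ which is nonmeager in every neighborhood inside some $[s]$. By the Baire property, $s$ forces $\varphi_p^B(y,g)=U(y)$ for each real $y$. Now apply the Forcing Lemma. The second statement follows because $C$ has only countably many predecessors. For the third, the reduction of $y$ to $b\oplus g$ is forced by some string, and the Forcing Lemma applies again. ∎

## §2 Rigidity in the context of the reals

We begin with Shore's finitely generated coding [Sho82, Sho08], in a form which will also serve for sets of reals.

Consider a tuple $(y_0,q,E_0,E_1,F_0,F_1,C_0,C_1)$ of oracles, of which the first two are reals. A *$j$-chain of length $n$* is a sequence of reals $y_0,y_1,\ldots,y_n$ such that
$$y_{m+1}\le y_m\oplus E_i\quad\text{and}\quad y_{m+1}\le F_i\qquad(m<n,\ i=m\bmod 2),$$
and $q\le y_n\oplus C_j$. The tuple *codes* the real $x$ if, for all $n$ and $j$, there is a $j$-chain of length $n$ exactly when $x(n)=j$.

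Given reals $x$ and $g=\langle q,g_0,g_1,\ldots\rangle$, the *standard tuple* is $(g_0,q,e_0,e_1,f_0,f_1,c_0,c_1)$, where
$$e_i=\bigoplus_{m\bmod 2=i}(g_m+g_{m+1}),\qquad f_i=\bigoplus_{m\bmod 2=i}g_{m+1},\qquad c_j=\bigoplus_{x(m)=j}(g_m+q).$$
Unused columns are left empty. All these reals are below $x\oplus g$, and $g_0,\ldots,g_n$ is an $x(n)$-chain.

**Chain Lemma 2.1.**

1. *If a tuple codes $x$ and all its entries are below $A$, then $x\le A$.*
2. *Suppose $x,z\in M$ and $g$ is generic over $M$. Suppose $y_0\in M[g_0]$, and $y_0,\ldots,y_n$ satisfy the reductions defining a $j$-chain for the standard tuple, with $z$ joined to each right-hand side. Then $x(n)=j$. In particular, the standard tuple codes $x$.*

**Proof:** A chain is witnessed by finitely many programs whose computations halt with matching outputs. With oracle $A$ we can search simultaneously for a $0$-chain and a $1$-chain of length $n$. This proves (1).

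For (2), we show inductively that $y_m\in M[g_m]$. Let $i=m\bmod 2$. The real $y_{m+1}$ belongs to $M[g_m,e_i]=M[g_{m+1}][e_i]$ and also to $M[f_i]$. Since $e_i$ and $f_i$ are mutually generic over $M$, the intersection of these models is $M[g_{m+1}]$. It follows that $q\in M[g_n,c_j]$. But if $x(n)\ne j$, then $q$ is generic over that model. ∎

Next we transfer the coding lemma of Slaman and Woodin [SlaWoo86], using their forcing.

**Antichain Lemma 2.2.** *Suppose $\langle a_i:i\in\omega\rangle\le b$ are reals. There are reals $g,h$ such that a real $y\le b$ computes some $a_i$ if and only if some real below both $y\oplus g$ and $y\oplus h$ is not below $y$.*

**Proof:** Replace each $a_i$ by the set of codes for its finite initial segments, so that it is computable from any infinite subset of itself. Let $Z_k=\{\langle i,n\rangle:i<k,\ n\in a_i\}$. A condition is a triple $(s,t,k)$, where $s$ and $t$ are strings of equal length. An extension may increase $k$ and lengthen the strings, which must agree at the new positions in $Z_k$. Let $(g,h)$ be generic for this forcing over a model $M\ni b$. Either string can be extended at will by copying to the other, so $g$ and $h$ are each Cohen generic.

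If $a_i\le y$, then the restrictions of $g$ and $h$ to the positions $\langle i,n\rangle$ with $n\in a_i$ differ only finitely and do not belong to $M$. This gives the required real.

Conversely, suppose $\varphi_p(y,g)=\varphi_{p'}(y,h)\not\le y$. By Lemma 1.2 this real is not in $M$. Fix $(s,t,k)$ forcing that the two computations halt with a common output outside $M$. Call $m\ge|s|$ *sensitive* if two extensions of $s$ differing only at $m$ force opposite values for some bit of $\varphi_p(y,g)$. The set of sensitive positions is computable from $y$ by the Forcing Lemma.

This set is infinite. Otherwise, take $s'\supseteq s$ longer than every sensitive position. Any two extensions of $s'$ of equal length are linked by a sequence of single changes, and adding a common tail makes all strings in the sequence decide a given bit. They must decide it alike, so $s'$ forces the output into $M$.

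Every sensitive $m$ belongs to $Z_k$. Otherwise, take witnesses $v,v'$ and let $t'$ be $t$ followed by the new bits of $v$. After adding a common tail to all three strings, $t'$ decides the relevant bit of $\varphi_{p'}(y,h)$. Both $(v,t',k)$ and $(v',t',k)$ extend our condition, and one of them forces a disagreement.

Thus $y$ computes an infinite subset of $Z_k$, and hence some $a_i$. ∎

**Theorem 2.3.** *The order $\mathcal D_{\mathbb R}$ is rigid and biinterpretable without parameters with second-order arithmetic.*

**Proof:** By Lemmas 2.1 and 1.2, the degree of $x$ is the greatest lower bound of the real degrees which bound a tuple of reals coding $x$. Every automorphism of $\mathcal D_{\mathbb R}$ preserves this description, and so is the identity.

Taking minimal solutions in Lemma 2.2 defines every countable antichain uniformly from parameters. Now let $\{(b_{n,1},\ldots,b_{n,k}):n\in\omega\}$ be any countable relation. Choose $b$ above all its entries, and choose reals $g_n$ mutually generic over a model containing $b$. The degrees of the $g_n$ form an antichain $G$, and for each $l$ the degrees of the $g_n\oplus b_{n,l}$ form an antichain $G_l$. By Lemma 1.2, degrees $y_1,\ldots,y_k\le b$ stand in the relation exactly when some $g\in G$ has $g\oplus y_l\in G_l$ for every $l$.

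We can therefore quantify over countable relations in $\mathcal D_{\mathbb R}$. This lets us specify standard copies of arithmetic, compare them, quantify over their subsets, and express the existence of chains. The description of $\deg x$ in the first paragraph then becomes first-order. ∎

## §3 Locks and keys

From now on we work in $\mathcal D$. For sets of reals $K$ and $B$, define the *lock*
$$K\times B=\{\langle k,y\rangle:k\in K,\ y\in B\},$$
and write $k\times B$ for $\{k\}\times B$. The members of $K$ are its *keys*. Anyone holding a key can read $B$: if $k\in K$, then $B\le k\oplus(K\times B)$.

A query *hits* the lock if its first coordinate is a key. Until its first hit, a computation runs exactly as it would with the empty set in place of the lock. So if the computation with the empty set never produces a key, the lock is irrelevant to it.

Call a degree $A$ a *master key* if for every $B$ there is an $X$ such that:

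- **(K1)** $X$ is the least degree with $B\le X\oplus A$;
- **(K2)** for every $Y$, if $A\le Y\oplus X$, then $A\le Y$.

This is a first-order property of the order. Recall that a real $z$ is *recognizable* if $\{z\}$ is decidable.

**Lemma 3.1.** *Every recognizable real is a master key.*

**Proof:** Given a recognizable $z$ and any $B$, let $X=z\times B$. Certainly $B\le X\oplus z$. Suppose $B\le X'\oplus z$. With oracle $X'$, on input $\langle k,y\rangle$, test whether $k=z$, and if so use $k$ to decide whether $y\in B$. Thus $X\le X'$.

Suppose next that $z\le Y\oplus X$. Run this computation with the empty set in place of $X$, testing each query for a hit. Either a hit occurs and supplies $z$, or the computation halts with output $z$. Thus $z\le Y$. ∎

Friedman and Welch [FriWel] showed that the degrees of semi-decidable singletons are well-ordered. The next theorem derives a conclusion of this kind from the order-theoretic definition alone.

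**Master Key Theorem 3.2.** *Every master key is the degree of a real, and the master keys are well-ordered. Consequently every automorphism of $\mathcal D$ fixes the degree of every recognizable real.*

**Proof:** Let $A$ be a master key. For each real $r$, let $X_r$ witness (K1) and (K2) for $B=r$. By (K1), $X_r\le r$. There are programs $p,p'$, a string $s$, and a set $R\subseteq[s]$, nonmeager in every neighborhood inside $[s]$, such that for $r\in R$,
$$X_r(y)=\varphi_p(r,y)\ \text{ for all }y,\qquad r=\varphi_{p'}^{X_r\oplus A}(0).$$
By the Baire property, for each $y$ the string $s$ forces $\varphi_p(r,y)$ to halt with value $0$ or $1$. Say that $y$ *splits* $t\supseteq s$ if $t$ forces neither value. By the Forcing Lemma this relation is decidable, and the forced value can be computed when there is one. So the set
$$V=\{\langle v_t:t\supseteq s\rangle:\ v_t\text{ splits }t\text{ for every }t\}$$
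is decidable.

*Some member of $V$ is below $A$.* Given $t$, simulate $p'$ with oracle $A$, answering each query to $X_r$ by the value which $t$ forces. Stop at the first query which splits $t$. Such a query must occur. Otherwise the simulation involves only countably many queries, and its answers are correct for all $r\in R\cap[t]$ outside a meager set. All these $r$ would then be the same real. Performing this search for every $t$ writes some $w\in V$.

*Every member of $V$ is above $A$.* Suppose $v\in V$ and $A\not\le v$. For each program $e$, choose $y_e$ on which $e$, with oracle $v$, fails to compute $A(y_e)$. Let $E=\bigcup_e\operatorname{Acc}(v\oplus y_e)$, a countable set.

For any fixed real $k$, the set of $r\in[s]$ satisfying $\varphi_p(r,v_t)=k(t)$ for all $t$ has the Baire property and is comeager in no $[t]$. It is therefore meager. So we may choose $r\in R$ such that
$$k=\langle X_r(v_t):t\supseteq s\rangle\notin E.$$
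Put $Y=v\oplus(k\times A)$. Since $k\le v\oplus X_r$, we have $A\le Y\oplus X_r$, and hence $A\le Y$ by (K2). Let $e$ run this reduction with the empty set in place of the lock. On input $y_e$ there is no hit, so $e$ computes $A(y_e)$ correctly, a contradiction.

Thus $A\equiv w$. Fix a program deciding $V$, and let $\alpha$ be the least time in which it accepts a real. Since it accepts $w$, we have $\alpha<\lambda^w$. Suppose $u$ is a real with $\lambda^w\le\lambda^u$. The reals accepted in time $\alpha$ form a nonempty set which is $\Sigma^1_1$ in a $u$-writable code for $\alpha$. By (F5), $u$ computes a member of $V$, and hence computes $w$.

So two master keys satisfy $w\le w'$ exactly when $\lambda^w\le\lambda^{w'}$. An automorphism preserves the set of master keys, and since this set is well-ordered, it fixes each of them. ∎

**Corollary 3.3.** *There is a real $z\ge0^\triangledown$ such that every automorphism of $\mathcal D$ fixes every real degree above or equal to $z$.*

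**Proof:** Let $\alpha_0<\alpha_1<\cdots$ be the first $\omega$ many ordinals $\alpha$ for which $L_\alpha$ is a model, and let $z_n$ be the theory of $L_{\alpha_n}$. By condensation, $L_{\alpha_n}$ is pointwise definable. Hence $z_n$ is the unique complete consistent theory which has a well-founded term model and contains our fragment of ZFC, $V=L$, and the assertion that exactly $n$ levels of $L$ are models. By (F5), each $z_n$ and the join $z=\bigoplus_nz_n$ are recognizable. Moreover $0^\triangledown\le z_0$, and $z_m\in L_{\alpha_{n+1}}$ exactly when $m\le n$.

For a real $x$, put
$$C_j=\bigcup_{x(n)=j}(z_n\times z_{n+1})\ \le\ x\oplus z.$$
If $x(n)=j$, then $z_{n+1}\le C_j\oplus z_n$. If $x(n)\ne j$, consider a computation from $C_j\oplus z_n$ on input $0$, and delete the locks with index above $n$. The resulting computation stays in $L_{\alpha_{n+1}}$, so it never hits a deleted lock and cannot output $z_{n+1}$.

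An automorphism $\pi$ fixes $z$ and every $z_n$. Thus
$$x(n)=j\iff z_{n+1}\le\pi C_j\oplus z_n.$$
The right side is semi-decidable from $\pi(x\oplus z)$, uniformly in $n$ and $j$. Therefore $x\oplus z\le\pi(x\oplus z)$. The same argument for $\pi^{-1}$ gives the reverse reduction. ∎

## §4 The real degrees determine all the others

**Theorem 4.1.** *Let $z$ be a real. An automorphism of the cone of $\mathcal D$ above $z$ which fixes the real degrees in that cone is the identity.*

We give the proof for $z=0$. For the general case, supply $z$ to every machine and put it into every model.

Call two sets $S$ and $T$ *similar*, written $S\approx T$, if for all reals $x,y$,
$$S\le x\iff T\le x,\qquad\quad y\le S\oplus x\iff y\le T\oplus x.$$
An automorphism fixing the real degrees sends each set to a similar one. We shall not try to show that similar sets are equivalent. Instead we show that sets similar to certain generic locks can be computed locally, and then use these locks as tests.

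For a sequence $v=\langle v_n\rangle$ of pairs of reals $v_n=(g_n,u_n)$, put
$$T(v)=\bigcup_n(g_n\times u_n).$$

**Locality Lemma 4.2.** *Suppose $v$ is generic over $M$ and $S\approx T(v)$. There are a number $k$ and a program $a$ such that*
$$S(y)=\varphi_a(v_n,y)\qquad\text{for all }n\ge k\text{ and all reals }y\in M[v_n].$$

**Proof:** For every permutation $\sigma$ of $\omega$ we have $T(v)\le v\circ\sigma$, and hence $S\le v\circ\sigma$. If $\sigma$ is generic over $M[v]$, then $v\circ\sigma$ is generic over $M$. By the Baire category theorem, a single program $p$ computes $S$ from $v\circ\sigma$ for a set of such $\sigma$ which is dense among the extensions of some finite $\sigma_0$. We may assume that $\sigma_0$ is a permutation of $\{0,\ldots,k-1\}$. Put $c=v\circ\sigma_0$.

Fix $n\ge k$ and $y\in M[v_n]$. For those of our permutations with $\sigma(k)=n$, write $v\circ\sigma=c^\frown v_n{}^\frown\tau$. Each such $\tau$ is generic over $M[c,v_n]$. These $\tau$ are dense, because every nonempty open set contains infinitely many $v_m$. Consequently
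$$\varphi_p(c^\frown v_n{}^\frown\tau,y)=S(y)\quad\text{for comeager many }\tau.\tag{$*$}$$

It remains to eliminate $c$. Let $N=M[\langle v_n:n\ge k\rangle]$, and let $w=\langle w_j\rangle$ enumerate the reals of $N$, generically over $M[v]=N[c]$ for the collapse. Then $c$ is Cohen generic over $N[w]$.

The real $\rho=\langle S(w_j):j\in\omega\rangle$ is below $S\oplus w$, and so by similarity it is below $T(v)\oplus w$. Delete from $T(v)$ its first $k$ locks. The resulting computation stays in $N[w]$, which contains none of their keys. It follows that $\rho\in N[w]$. The set
$$J=\{(n,j):n\ge k,\ w_j\in M[v_n]\}$$
also belongs to $N[w]$, since it is obtained by evaluating the names for reals in $M$.

Thus the assertion that $(*)$ holds with $y=w_j$ and value $\rho(j)$, for every $(n,j)\in J$, is a true statement about $c$ with parameters in $N[w]$. It is forced by one basic neighborhood $U$ of $c$. For every $n\ge k$ and $y\in M[v_n]$, we therefore have
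$$\varphi_p(c'^\frown v_n{}^\frown\tau,y)=S(y)$$
for comeager many $(c',\tau)$ with $c'\in U$. The Forcing Lemma computes this value uniformly from $(v_n,y)$. ∎

**Test Lemma 4.3.** *Suppose $B$ is countable and $C\not\le B$. There are countable sets $T_0,T_1,T_2$ such that $T_2\le C\oplus T_0\oplus T_1$, but*
$$S_2\not\le B\oplus S_0\oplus S_1\qquad\text{whenever }S_i\approx T_i\text{ for }i=0,1,2.$$

**Proof:** For each program $e$, choose $y_e$ on which $\varphi_e^B$ fails to compute $C$. Let $\langle x_n\rangle$ list these reals, each infinitely often. Take a model $M$ containing an enumeration of $B$ and the sequences $\langle x_n\rangle$ and $\langle C(x_n)\rangle$. Let $\langle(g_n,r_n):n\in\omega\rangle$ be generic over $M$. Writing $r^{(0)},r^{(1)}$ for the even and odd halves of $r$, define
$$v^0_n=(g_n,r_n),\qquad v^1_n=(g_n,r_n+x_n),\qquad v^2_n=\bigl(g_n,r_n^{(C(x_n))}\bigr).$$
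Each of the three sequences is generic over $M$. Put $T_i=T(v^i)$.

Given a real $g$, read the reals $r$ and $r'$ stored under $g$ in $T_0$ and $T_1$. The real stored under $g$ in $T_2$ is then $r^{(C(r+r'))}$. This also holds when $g$ is not a key, since all the stored reals are then zero. So $T_2\le C\oplus T_0\oplus T_1$.

Suppose $S_i\approx T_i$. The Locality Lemma gives programs $a_0,a_1,a_2$ and a common bound $k$. By similarity, some program $b$ with oracle $S_2$ computes the second coordinate of $v^2_k$ from $g_k$.

Let $\psi(g,u)$ be the result of running $b$ on $g$, answering each query $y$ by $\varphi_{a_2}((g,u),y)$. For $n\ge k$, the computation of $\psi(v^2_n)$ stays in $M[v^2_n]$, so all its answers are correct. It therefore simulates $\varphi_b^{S_2}(g_n)$. Since $\psi(g,u)=u$ at the generic point $v^2_k$, this equation is forced by a basic open set $U$.

Choose a basic open set $U'$ of pairs $(g,r)$ such that $r^{(0)}\ne r^{(1)}$ and both $(g,r^{(0)})$ and $(g,r^{(1)})$ belong to $U$. Then
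$$\varphi_b^{S_2}(g_n)=r_n^{(C(x_n))}\qquad\text{whenever }n\ge k\text{ and }(g_n,r_n)\in U'.$$

Now suppose that a program $d$ computes $S_2$ from $B\oplus S_0\oplus S_1$. Define a computation $\chi^B(x,g,r)$ as follows. Run $b$ on $g$, using $d$ to answer its queries. Answer the queries of $d$ to $S_0$ and $S_1$ by $\varphi_{a_0}((g,r),\cdot)$ and $\varphi_{a_1}((g,r+x),\cdot)$, respectively. If the result is $r^{(i)}$, output $i$.

On input $(x_n,g_n,r_n)$ this computation stays in
$$M[g_n,r_n]=M[v^0_n]=M[v^1_n].$$
So for $n\ge k$ all its answers are correct, and if $(g_n,r_n)\in U'$, its output is $C(x_n)$.

For each $e$, the generic pairs $(g_n,r_n)$ with $n\ge k$ and $x_n=y_e$ are dense. Hence $U'$ forces $\chi^B(y_e,g,r)=C(y_e)$. By the Forcing Lemma, a single program with oracle $B$ computes $C$ correctly on all the $y_e$. This contradicts the choice of the witness for that program. ∎

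**Countable Witness Lemma 4.4.** *If $C\not\le A$, there are countable sets $W,X$ with $W\le C\oplus X$ and $W\not\le A\oplus X$.*

**Proof:** The oracle $A\oplus\mathbb R$ is equivalent to $A$. For each program $e$, choose $y_e$ on which $\varphi_e^{A\oplus\mathbb R}$ fails to compute $C$. Put
$$X=\bigcup_e\operatorname{Acc}(A\oplus y_e),\qquad W=C\cap X.$$
Clearly $W\le C\oplus X$. On input $y_e$, program $e$ runs identically with the oracles $A\oplus\mathbb R$ and $A\oplus X$. It therefore fails to compute $W(y_e)=C(y_e)$. ∎

**Proof of Theorem 4.1:** Suppose $\pi$ fixes every real degree, and let $B$ be countable. If $\pi B\not\le B$, apply the Test Lemma with $C=\pi B$. The sets $S_i=\pi^{-1}T_i$ are similar to the $T_i$ and satisfy $S_2\le B\oplus S_0\oplus S_1$, a contradiction. So $\pi B\le B$. Likewise $\pi^{-1}B\le B$, and $\pi$ fixes $B$.

By Lemma 4.4, every degree $A$ is determined by the pairs of countable sets $W,X$ for which $W\le A\oplus X$. Hence $\pi$ fixes $A$ as well. ∎

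## §5 Rigidity in the context of sets of reals

Fix the real $z$ of Corollary 3.3 and an automorphism $\pi$ of $\mathcal D$. For each set $A$, let $\pi A$ be a fixed representative of the image degree, chosen to be a real when possible. By Theorem 4.1, $\pi$ is the identity above $z$, and so
$$\pi A\oplus z\equiv A\oplus z\qquad\text{for every }A.\tag{$\dagger$}$$
Triviality on a cone is a familiar intermediate result for the Turing degrees [NerSho]. To get below the cone, we show that $\pi$ takes generic reals to reals. The Chain Lemma will then apply.

Call a set $X$ *dormant* if some program without an oracle computes $X(y)$ correctly for every writable $y$. The program may do anything on other inputs.

**Lemma 5.1.**

1. *If $X$ is dormant and $0^\triangledown\not\le X$, then every $X$-writable real is writable.*
2. *If $X\wedge Y=0$ and a program with oracle $Y$ computes $X(y)$ for every writable $y$, then $X$ is dormant.*

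**Proof:** In (1), every halting $X$-computation on input $0$ has writable length, by (F2) and (F3). We show inductively that its snapshot at each stage $\beta$ is writable. Write a code for $\beta$ and simulate that many steps, answering queries by the program witnessing dormancy. All these queries are writable by induction, so the answers are correct.

For (2), let $X^\circ$ consist of the pairs $\langle p,c\rangle$ such that $c$ codes an ordinal by which $\varphi_p(0)$ has halted, and $\varphi_p(0)\in X$. This set is below both $X$ and $Y$, so it is decidable. Given a writable $y$, search for a program $p$ writing $y$ and a code $c$ for a bound on its halting time. Then decide whether $\langle p,c\rangle\in X^\circ$. ∎

**Lemma 5.2.** *There are nonmeager many reals $r$ for which $\pi r$ is not dormant.*

**Proof:** Otherwise, both $\pi r$ and $\pi(r+z)$ are dormant for comeager many $r$. On some nonmeager set $R$, this is witnessed by two fixed programs $e_0$ and $e_1$, respectively.

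Using the Avoidance Lemma three times, choose $r_0,r_1,r\in R$ so that, with $a=r_0\oplus(r_1+z)$,
$$(a\oplus r)\wedge z=0\qquad\text{and}\qquad\bigl(a\oplus(r+z)\bigr)\wedge z=0.$$
Put $Y=\pi r_0\oplus\pi(r_1+z)$. The sets $Y\oplus\pi r$ and $Y\oplus\pi(r+z)$ are dormant. They have meet $0$ with $z$, so neither computes $0^\triangledown$.

If $\pi r$ and $\pi r_0$ disagreed on a member of $\operatorname{Acc}(Y)$, a machine with oracle $Y\oplus\pi r$ could find and write such a member. By Lemma 5.1 it would be writable. But on writable reals both sets are computed by $e_0$. So they agree on $\operatorname{Acc}(Y)$. Similarly, $\pi(r+z)$ and $\pi(r_1+z)$ agree there.

Every computation on input $0$ therefore runs identically with the oracles $Y$ and $\pi r\oplus\pi(r+z)$. The latter computes $z$, since $z\le r\oplus(r+z)$. Thus $z\le Y$, contradicting $Y\wedge z=0$. ∎

The next lemma extracts a real from the image of a real. It does so by watching the image of a lock being opened.

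**First Hit Lemma 5.3.** *If $u$ is a real with $\lambda^{u\oplus z}=\lambda^z$, there is a real $w\le\pi u$ such that $w\oplus z\equiv u\oplus z$.*

**Proof:** By Lemmas 5.2 and 1.2, choose $r$ such that $X=\pi r$ is not dormant and
$$r\wedge(u\oplus z)=0,\qquad(u\oplus r)\wedge(u\oplus z)=u.$$
Put $A=\pi u$ and $Y=\pi(u\times r)$. Since $u\oplus(u\times r)\equiv u\oplus r$ and $\pi$ fixes $u\oplus z$, we have
$$X\le A\oplus Y,\qquad X\wedge(u\oplus z)=0,\qquad(A\oplus Y)\wedge(u\oplus z)=A.$$

By $(\dagger)$, some program $p$ computes $Y$ from $(u\times r)\oplus z$. Call a real $y$ *critical* if this computation on input $y$ hits the lock. With oracle $u\oplus z$ we can simulate it until it halts or first hits the lock. Thus we can decide whether $y$ is critical and, if it is not, compute $Y(y)$.

Fix a reduction of $X$ to $A\oplus Y$. If it made no critical query to $Y$ on any writable input, then $u\oplus z$ would compute $X$ on all writable inputs. By Lemma 5.1, $X$ would be dormant. So it makes a critical query on some writable input. Let $w$ be the first such query in that computation.

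Since $w$ appears in a halting computation, $w\le A\oplus Y$ by (F2). Also $w\le u\oplus z$, since this oracle can simulate the computation up to its first critical query. Hence $w\le A$.

Finally, run $p$ on $w$ with the empty set in place of the lock. This is a computation from $w\oplus z$, and $u$ appears in it as the first coordinate of a query. A machine with oracle $u\oplus z$ can halt upon seeing that query. So it occurs before stage
$$\lambda^{u\oplus z}=\lambda^z\le\lambda^{w\oplus z}.$$
By (F2), $u\le w\oplus z$. ∎

To remove $z$ from this conclusion we use a back-and-forth analysis, in the manner of Scott ranks.

**Inversion Lemma 5.4.** *Suppose $g$ is generic over a model $M\ni z$. If $w\le g$ is a real and $g\le w\oplus z$, then $g\le w$.*

**Proof:** Write $w=f(g)$, where $f$ is a partial computable function. Choose $s\subset g$ forcing that $f(h)$ is defined and that a fixed program recovers $h$ from $f(h)\oplus z$. Then $f$ is injective on the $M$-generic reals in $[s]$. All strings below are understood to extend $s$.

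Let $F(t)$ be the partial function consisting of the bits of $f(h)$ forced by $t$. By the Forcing Lemma, $F$ is writable. Define $t\preceq_\beta t'$ by recursion to mean that $F(t)$ and $F(t')$ are compatible and
$$\forall\gamma<\beta\ \ \forall v\supseteq t\ \ \exists v'\supseteq t'\ \ (v'\preceq_\gamma v).$$
These relations decrease with $\beta$. Their complements form a monotone induction which is arithmetical in $F$, so they stabilize at an ordinal $\theta\le\omega_1^F$. The entire sequence through $\theta$ is writable.

Suppose $t\preceq_\theta t'$. Since $\preceq_\theta$ equals $\preceq_{\theta+1}$, we can extend the two strings alternately, meeting all dense sets in $M$ and keeping their $F$-values compatible. This produces generics $h\supset t$ and $h'\supset t'$ with $f(h)=f(h')$. Hence $h=h'$. So $t\preceq_\theta t'$ implies that $t$ and $t'$ are comparable.

For $\beta\le\theta$, let $O_{\beta,t'}$ be the set of $v$ such that, for some $\gamma<\beta$, no $v'\supseteq t'$ satisfies $v'\preceq_\gamma v$. Thus $t\preceq_\beta t'$ holds exactly when the $F$-values are compatible and $t$ has no extension in $O_{\beta,t'}$. Let $P$ consist of the reals $h\supset s$ such that:

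- $F(t)\subseteq w$ for all $t\subset h$;
- for each $\beta\le\theta$ and each $t'$, some initial segment of $h$ either belongs to $O_{\beta,t'}$ or has no extension in it.

The set $P$ is arithmetical in $w$ and a writable real. It contains $g$ by genericity.

We claim that if $h,h'\in P$ and $t'\subset h'$, then $t\preceq_\beta t'$ for all sufficiently long $t\subset h$. We prove this by induction on $\beta\le\theta$. Let $v\subset h$ and $\gamma<\beta$. By the induction hypothesis with $h,h'$ interchanged, all sufficiently long $v'\subset h'$ satisfy $v'\preceq_\gamma v$. So no initial segment of $h$ belongs to $O_{\beta,t'}$. Some initial segment therefore has no extension in it. The $F$-values are compatible because they are contained in $w$, and the claim follows.

Taking $\beta=\theta$ shows that $h=h'$. Thus $P=\{g\}$, and $g\le w$ by (F5). ∎

**Rigidity Theorem 5.5.** *Every automorphism of $\mathcal D$ is the identity.*

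**Proof:** Let $g$ be generic over a model containing $z$. Then $\lambda^{g\oplus z}=\lambda^z$, so the First Hit Lemma gives a real $w\le\pi g$ with $w\oplus z\equiv g\oplus z$. Apply the lemma again, to $w$ and $\pi^{-1}$, to obtain a real
$$w'\le\pi^{-1}w\le g\qquad\text{with}\qquad w'\oplus z\equiv g\oplus z.$$
By the Inversion Lemma, $g\le w'$. Hence $\pi^{-1}w\equiv g$, and $\pi g$ is a real.

Now fix any real $x$, and let $g=\langle q,g_0,g_1,\ldots\rangle$ be generic over a model $M$ containing $x$ and $z$. Apply $\pi$ to the standard tuple for $x$ and $g$. We have just seen that $\pi q$ and all the $\pi g_m$ are reals. So $\pi g_0,\ldots,\pi g_n$ is an $x(n)$-chain for the image tuple.

Conversely, by $(\dagger)$, any $j$-chain for the image tuple satisfies the reductions for the standard tuple once $z$ is joined to their right-hand sides. Its first term $\pi g_0$ is below $g_0\oplus z$, and so belongs to $M[g_0]$. By Lemma 2.1(2), such a chain of length $n$ exists only if $x(n)=j$.

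The image tuple therefore codes $x$, and Lemma 2.1(1) gives $x\le\pi(x\oplus g)$. Thus $\pi^{-1}x\le x\oplus g$ for comeager many $g$. By the Avoidance Lemma, $\pi^{-1}x\le x$. Interchanging $\pi$ and $\pi^{-1}$, we conclude that $\pi$ fixes every real degree. Theorem 4.1, now with base $0$, completes the proof. ∎

## §6 Biinterpretability with third-order arithmetic

By third-order arithmetic we mean the full structure $(\omega,\mathbb R,\mathcal P(\mathbb R);+,\cdot,\in)$. It defines infinite time reducibility, and so interprets $\mathcal D$. We first prove biinterpretability with parameters, and then use rigidity to remove them.

Fix a model $M_0$ and a real $q$ generic over it. Call a set of reals $H$ *independent* if its members are generic over $M_0[q]$ and $h'\notin M_0[q,h]$ for distinct $h,h'\in H$.

**Lemma 6.1.** *If $H$ is independent, the degrees of its members are exactly the minimal degrees $A$ satisfying*
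$$q\not\le A,\qquad q\le A\oplus(H\times q),\qquad0^\triangledown\not\le A\oplus(H\times q).$$
*In particular, they form a set definable with parameters.*

**Proof:** Let $h\in H$. A computation from $h\oplus(h\times q)$ on input $0$ stays in $M_0[q,h]$, so it produces no other key of $H\times q$. Thus every real below $h\oplus(H\times q)$ is below $h\oplus q$. Since $\lambda^{h\oplus q}=\lambda$, the real $h$ satisfies all three conditions.

Conversely, suppose $A$ satisfies them. A computation of $q$ from $A\oplus(H\times q)$ must hit the lock, and it halts before stage $\lambda$. Up to its first hit it is an $A$-computation. By (F2), the key used in that hit is below $A$. The members of $H$ are pairwise incomparable, so they are exactly the minimal solutions. ∎

**Lemma 6.2.** *With parameters, $\mathcal D$ interprets third-order arithmetic and defines the map taking each coded set of reals to its degree.*

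**Proof:** We interpret arithmetic first, and then identify in turn the degrees of reals, of countable sets and of arbitrary sets.

*Arithmetic.* Choose a perfect set $K$ of reals, any finitely many of which are mutually generic over $M_0[q]$. By Lemma 6.1, their degrees form a definable set. If $\Gamma$ is an undirected graph on $K$, regarded as a set of coded pairs, then for distinct $k,k'\in K$,
$$\langle k,k'\rangle\in\Gamma\iff q\le k\oplus k'\oplus(\Gamma\times q).$$
Indeed, if $k,k'$ are not adjacent, then $M_0[k,k']$ contains neither a key nor $q$. Similarly, for every $K'\subseteq K$ and $k\in K$,
$$k\in K'\iff q\le k\oplus(K'\times q).$$

By the usual coding of structures in graphs, choose $\Gamma$ so that a copy of $(\omega,\mathbb R;+,\cdot,\in)$ is definable in $(K,\Gamma)$. Let $k_n$ represent the number $n$, and $k_x$ the real $x$. Each degree $C$ now codes the set of reals $\{x:q\le C\oplus k_x\}$, and every set of reals has a code. This interprets third-order arithmetic.

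*Reals.* Put $d=q\oplus\bigoplus_nk_n$. For $A\ge d$, we have $x\le A$ exactly when there are $C_0,C_1\le A$ such that, for all $n$ and $j$,
$$x(n)=j\iff q\le C_j\oplus k_n.$$
For the forward direction use $C_j=\{k_n:x(n)=j\}\times q$. For the converse, the right side is semi-decidable from $A$. Taking the least such $A$ defines the map $x\mapsto\deg(x\oplus d)$.

To remove $d$, let $M_1$ be a model containing $M_0$ and $d$. We construct a set $H$ of reals generic over $M_1$ such that:

- $h'\notin M_1[h]$ for distinct $h,h'\in H$;
- for each real $x$, there are nonmeager many pairs $(h,h')$ for which $h$, $h'$ and $h+h'+x$ all belong to $H$.

List in order type $2^{\aleph_0}$ the pairs $(x,Z)$, where $Z\subseteq\mathbb R^2$ is a meager $F_\sigma$ set. At the step for $(x,Z)$, take a model containing $M_1$, $x$ and a code for $Z$, and take continuum many pairs $(h,h')$ which are mutually generic over it. These pairs avoid $Z$. Any two of the reals occurring in the triples $(h,h',h+h'+x)$ are mutually generic over $M_1$.

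A previously chosen real $h_0$ rules out only countably many triples. For $M_1[h_0]$ is countable, and at most one triple has a member $h^*$ with $h_0\in M_1[h^*]$. Fewer than continuum many reals have been chosen so far, so some triple remains. Add its members to $H$.

The set $H$ is independent. We may use as parameters both the lock defining its set of degrees and a code for $H$ itself. For $h\in H$, the degree of $h$ is the unique member of that set of degrees whose join with $d$ is $\deg(h\oplus d)$. So $h\mapsto\deg h$ is definable on $H$. By the Avoidance Lemma,
$$\deg x=\inf\{\deg(h\oplus h'\oplus h''):h,h',h''\in H,\ h+h'+h''=x\}.$$
Thus $x\mapsto\deg x$ is definable on all reals.

*Countable sets.* We can now express that a degree is similar to a coded set. Let $B$ be a coded countable set. A degree $C$ is below $\deg B$ exactly when the following holds for all coded countable sets $T_0,T_1,T_2$:

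> If there are degrees $D_i\approx T_i$ with $D_2\le C\oplus D_0\oplus D_1$, then the interpreted arithmetic satisfies that there are sets $S_i\approx T_i$ with $S_2\le B\oplus S_0\oplus S_1$.

Necessity is immediate, and sufficiency is the Test Lemma. The greatest such $C$ is $\deg B$.

*Arbitrary sets.* By Lemma 4.4, the degree of a coded set $A$ is the unique $C$ such that, for all coded countable $W$ and $X$, we have $\deg W\le C\oplus\deg X$ exactly when the interpreted arithmetic satisfies $W\le A\oplus X$. ∎

**Theorem 6.3.** *The order $\mathcal D$ is biinterpretable without parameters with third-order arithmetic.*

**Proof:** A set of reals codes a continuum-sized family of sets through its sections. So Lemma 6.2 gives a single formula $\theta$ whose instances, as the parameters vary, include every set of at most continuum many degrees. Call the sets defined by its instances *$\theta$-sets*.

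Call a tuple of parameters for the formulas of Lemma 6.2 *good* if it satisfies these first-order conditions:

1. The numbers form the nonnegative part of a discretely ordered ring, and every nonempty $\theta$-set of numbers has a least element.
2. The reals are extensional, and every $\theta$-set of numbers is represented by a real.
3. Every $\theta$-set of reals has a code.
4. The formula for the degree map defines a map $\delta$ from the coded sets onto $\mathcal D$, such that $\delta(A)\le\delta(B)$ exactly when the interpreted arithmetic satisfies $A\le B$.

The tuple of Lemma 6.2 is good. For any good tuple, conditions 1–3 show successively that the numbers are standard, that all reals are present, and that all sets of reals are present. By condition 4, the map $\deg A\mapsto\delta(A)$ is then an automorphism of $\mathcal D$. By Theorem 5.5 it is the identity.

Thus every good tuple defines the true degree map. Using these maps, and the codes for singletons, one can also compare the interpretations given by two good tuples. Indeed, every countable relation on degrees is an instance of a fixed formula, by the same coding of families, so we can quantify over the isomorphism between their numbers. That isomorphism identifies their reals and their sets. Quantifying over good tuples now eliminates the parameters. ∎

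A degree-invariant relation definable in third-order arithmetic can now be defined in $\mathcal D$ by saying that it holds of some coded representatives. Together with Theorems 2.3 and 5.5, this proves the Main Theorem.

**Corollary 6.4.** *The following are first-order definable in $\mathcal D$ from the order, without parameters: the set of real degrees, the set of semi-decidable degrees, each individual semi-decidable degree, and both jump operators $A\mapsto A^\triangledown$ and $A\mapsto A^\blacktriangledown$.*

**Proof:** All of these are definable in third-order arithmetic. ∎

**Corollary 6.5.** *The theories of $\mathcal D_{\mathbb R}$ and $\mathcal D$ are computably isomorphic to true second-order and true third-order arithmetic, respectively. There is a sentence in the language of partial orders which holds in $\mathcal D$ if and only if the continuum hypothesis is true.*

**Proof:** The interpretations give one-one reductions in both directions, so Myhill's theorem applies. The continuum hypothesis is a statement of third-order arithmetic. ∎

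The definitions in Corollary 6.4 pass through codes for arithmetic, and they use degrees far outside the semi-decidable ones. Two questions remain.

**Question 6.6.** Does either supertask jump have a direct order-theoretic definition, comparable in simplicity to that of the master keys?

**Question 6.7.** What is the first-order theory of the semi-decidable degrees, considered as a partial order by themselves, and is that order rigid?
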